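\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A Monotonicity Proof of the Invariant Disk Estimates]{A Monotonicity Proof of the
Invariant Disk Estimates for the Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the invariant disk theorem of Finster and Smoller for the Riccati
equation with a complex potential. We express membership in a disk as the non-negativity of a
quadratic form in the wave function and one auxiliary variable. If this variable solves a
suitable linear equation, the product rule shows that the form is non-decreasing.
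The argument needs no strict inequalities and treats disks of zero and of positive radius alike.
\end{abstract}

\maketitle

\section{Introduction}
Approximate solutions of the one-dimensional Schr\"odinger equation, such as WKB or Airy
functions, are much easier to write down than to justify. One way of controlling their error is to
confine the logarithmic derivative of the exact solution to an explicit moving disk in the complex
plane. For real potentials, such disks were constructed in~\cite{FSch, FKSY}.
The general result, valid for complex potentials, is the main theorem of Finster and
Smoller~\cite[Theorem~3.3]{FS1}. It was developed further in~\cite{FS2} and enters the stability
analysis of rotating black holes (see~\cite[Section~11]{F}).

The later treatments rely on the proof in~\cite{FS1}, which is the only one we know of.
Its core is a general invariance criterion~\cite[Lemma~3.1]{FS1}. This criterion is first proved under
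a strict inequality, by deriving a contradiction at the point where a solution would leave the disk.
The disks of the theorem need not satisfy the strict inequality. A second argument is therefore
required, in which the radius is enlarged by an exponentially weighted term, the error terms are
recomputed, the weight is adjusted to them, and a limit is taken. The theorem is then obtained
by solving for the derivative of the center in two separate cases.

The purpose of this note is to replace both the exit argument and the perturbation by a single
identity, equation~\eqref{mono} below, whose right side is visibly non-negative.
Only linear differential equations are solved, and we divide neither by the radius nor by the distance to the center.
The absence of blow-up follows at the same time. For the remaining algebra we
read the computation of~\cite{FS1} backwards, so that two differentiations settle both cases
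together. The whole proof is contained in Section~\ref{sec3}. It uses nothing beyond existence and
uniqueness for linear equations.

The statements in Section~\ref{sec3}, including the error terms and the determinator, are due to
Finster and Smoller. Describing disks by Hermitian forms which are monotone along solutions is the
idea behind Weyl's nested circles~\cite{Weyl}, extended to complex potentials by Sims~\cite{Sims}.
For half planes, the corresponding Wronskian identity is used in~\cite[Section~4]{FS1}
and~\cite[Section~3.4]{FS2}. Removing a denominator by means of an extra variable is the usual Schur
complement device (see for example~\cite[Chapter~2]{BEFB}), and testing against a solution with
prescribed final value is the familiar method of adjoint equations. What we add is the choice of the
auxiliary equation~\eqref{eta} and the resulting identity.

Our setting is as follows. Let~$V$ be a complex-valued, locally integrable function on an
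interval~$I \subset \R$. Functions which we differentiate are locally absolutely continuous, and
relations involving~$V$ or derivatives are meant almost everywhere. (For continuous~$V$ and
$C^1$-data, all derivatives below are classical.) Given~$x_0 \in I$ and~$y_0 \in \C$, the problem
\begin{equation} \label{schrodinger}
\phi'' = V \phi\:, \qquad \phi(x_0)=1\:, \quad \phi'(x_0)=y_0
\end{equation}
has a unique solution on~$I$, and~$\phi$ and~$\phi'$ have no common zero. Up to the first zero
of~$\phi$, the quotient~$y=\phi'/\phi$ solves the Riccati equation
\begin{equation} \label{riccati}
y' = V - y^2\:, \qquad y(x_0)=y_0\:.
\end{equation}
There is no other solution, because~\eqref{riccati} implies that~$\exp \int_{x_0}^x y$
solves~\eqref{schrodinger}. We call the disks with center~$m(x) \in \C$ and radius~$R(x) \geq 0$
\emph{invariant} on~$I$ if, whenever $x_0 \in I$ and~$|y_0-m(x_0)| \leq R(x_0)$, the solution
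of~\eqref{riccati} exists on~$I \cap [x_0, \infty)$ and satisfies~$|y-m| \leq R$ there.

\section{A Conserved Quantity for a Constant Potential} \label{sec2}
This section only serves as motivation. Setting~$\psi = \phi' - m\phi$, the
inequality~$|y-m| \leq R$ becomes~$|\psi| \leq R\,|\phi|$. For~$R>0$ it says that
\[ H := R\,|\phi|^2 - \frac{|\psi|^2}{R} \]
is non-negative. Now let~$V=-k^2$ with~$k>0$. The stationary circles found
in~\cite[Section~2]{FS1} have~$m=i\beta$ and~$\beta^2 = R^2+k^2$, and for these
\[ R\,H = 2 \beta \im \big( \overline{\phi}\, \phi' \big) - \big( |\phi'|^2 + k^2\, |\phi|^2 \big) \:. \]
This is a combination of the Wronskian and the energy, so~$H$ is conserved.
For a general potential one may hope that~$H$ is at least monotone. However, $H$ is singular
at~$R=0$, which is the natural initial radius in an error estimate. Completing the square,
\[ H = \min_{\eta \in \C} \Big[ R\, \big( |\phi|^2 + |\eta|^2 \big)
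- 2 \re \big( \overline{\eta}\, \psi \big) \Big] \:. \]
The expression in square brackets has no singularity, and we shall work with it instead of~$H$.

\section{Monotonicity and Invariant Disk Estimates} \label{sec3}
We begin with an elementary description of a disk. For numbers~$R \geq 0$
and~$\phi, \psi, \eta \in \C$ let
\begin{equation} \label{Ldef}
\boxed{ \quad L = R\, \big( |\phi|^2 + |\eta|^2 \big) - 2 \re \big( \overline{\eta}\, \psi \big) \:. \quad }
\end{equation}
Then
\begin{equation} \label{test}
|\psi| \leq R\, |\phi| \qquad \Longleftrightarrow \qquad L \geq 0 \quad \text{for all~$\eta \in \C$}\:.
\end{equation}
Indeed, the minimum of~$L$ on the circle~$|\eta|=t$ equals
$R\, (t-|\phi|)^2 + 2t\, (R\,|\phi| - |\psi|)$. This gives the implication from left to right.
For the converse, divide by~$t$ and let~$t \searrow |\phi|$.

\begin{Lemma} \label{lemma}
Let~$m = \alpha + i \beta$ and~$R \geq 0$ be functions on~$I$, with~$\alpha$ and~$\beta$ real, and set
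\begin{equation} \label{errors}
\delta R = R' + 2 \alpha R \:, \qquad \delta m = m' + m^2 + R^2 - V \:.
\end{equation}
If~$\delta R \geq |\delta m|$, then the disks with center~$m$ and radius~$R$ are invariant on~$I$.
\end{Lemma}
\begin{proof}
Let~$x_0 \leq x_1$ be points of~$I$, let~$|y_0 - m(x_0)| \leq R(x_0)$, and let~$\phi$
solve~\eqref{schrodinger}. With~$\psi := \phi' - m \phi$, the Schr\"odinger equation reads
\[ \phi' = m \phi + \psi \:, \qquad \psi' = -m \psi + (R^2 - \delta m)\, \phi \:. \]
Choose~$\eta(x_1) \in \C$ arbitrarily, and define~$\eta$ on~$I$ by the linear equation
\begin{equation} \label{eta}
\eta' = \overline{m}\, \eta + R\, \phi \:.
\end{equation}
The product rule gives
\begin{align*}
\big( R\, |\phi|^2 \big)' &= \delta R\: |\phi|^2 + 2 R \re \big( \overline{\phi}\, \psi \big) \:, \\
\big( R\, |\eta|^2 \big)' &= \delta R\: |\eta|^2 + 2 R^2 \re \big( \overline{\eta}\, \phi \big) \:, \\
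\big( \overline{\eta}\, \psi \big)' &= R\: \overline{\phi}\, \psi + (R^2 - \delta m)\: \overline{\eta}\, \phi \:.
\end{align*}
Therefore the function~\eqref{Ldef} satisfies
\begin{equation} \label{mono}
\boxed{ \quad L' = \delta R\, \big( |\phi|^2 + |\eta|^2 \big)
+ 2 \re \big( \delta m\: \overline{\eta}\, \phi \big) \:, \quad }
\end{equation}
which is non-negative because~$\delta R \geq |\delta m|$.
By~\eqref{test} we have~$L(x_0) \geq 0$, whatever the value of~$\eta(x_0)$. Hence~$L(x_1) \geq 0$.
As~$\eta(x_1)$ was arbitrary, \eqref{test} yields
\[ |\phi' - m \phi| \leq R\, |\phi| \qquad \text{at every~$x_1 \geq x_0$ in~$I$}\:. \]
In particular~$\phi(x_1) \neq 0$, since otherwise~$\phi'(x_1)$ would vanish too.
Dividing by~$|\phi|$ gives the claim.
\end{proof}

We now come to the main theorem. As in~\cite{FS1}, the real part~$\alpha$ of the center and a
second real function~$W$ are prescribed, and one sets
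\begin{equation} \label{Usigma}
U = \re V - \alpha^2 - \alpha' \:, \qquad \sigma = \exp \Big( \int^x 2 \alpha \Big) \:.
\end{equation}
Here and below, $\int^x$ denotes an arbitrary real primitive. The \emph{determinator} is the function
\begin{equation} \label{Ddef}
\boxed{ \quad \mathfrak{D} = 2 \alpha W + \frac{W'}{2} - R\, |W-U| + \beta \im V \:. \quad }
\end{equation}
The upper and lower signs in the following statement give parts~(A) and~(B)
of~\cite[Theorem~3.3]{FS1}, respectively.

\begin{Thm} \label{thm}
Let~$\alpha$ and~$W$ be real functions on~$I$ which are~$C^1$, or merely locally absolutely continuous.
For either choice of signs, let the real functions~$R$ and~$\beta$ be determined by
\begin{align}
R \mp \beta &= \frac{1}{\sigma} \int^x \sigma\, \big( |W-U| \mp \im V \big) \:, \label{first} \\
R \pm \beta &= \frac{W}{R \mp \beta} \:, \label{second}
\end{align}
where the right side of~\eqref{first} is assumed to vanish nowhere. If
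\begin{equation} \label{cond}
R \geq 0 \qquad \text{and} \qquad (R \mp \beta)\, \mathfrak{D} \geq 0 \:,
\end{equation}
then the disks with center~$m = \alpha + i \beta$ and radius~$R$ are invariant on~$I$.
\end{Thm}
\begin{proof}
The functions~$R$ and~$\beta$ are locally absolutely continuous, and~$W = R^2 - \beta^2$
by~\eqref{second}. Thus~\eqref{errors} gives
\[ \delta m = (W-U) + i\, \delta \beta \qquad \text{with} \qquad
\delta \beta := \beta' + 2 \alpha \beta - \im V \:. \]
Differentiating first~\eqref{first} and then~$W = R^2-\beta^2$, we obtain
\begin{align*}
\delta R &= |W-U| \pm \delta \beta \:, \\
\mathfrak{D} &= R\, \big( \delta R - |W-U| \big) - \beta\: \delta \beta
= \pm (R \mp \beta)\: \delta \beta \:.
\end{align*}
Since~$R \mp \beta \neq 0$, it follows from~\eqref{cond} that~$\pm \delta \beta \geq 0$.
Hence~$\delta R = |W-U| + |\delta \beta| \geq |\delta m|$, and Lemma~\ref{lemma} applies.
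\end{proof}

\section{Further Estimates and Examples}
We first recover the other general estimate of Finster and Smoller~\cite[Theorem~3.2]{FS1},
which follows from the lemma just as it does in their paper.

\begin{Example} \textbf{(centers on the real axis)}
Let~$\alpha$ and~$W>0$ be real functions with
\[ 2 \alpha W + \frac{W'}{2} \geq \sqrt{W}\, \big( |W-U| + |\im V| \big) \:. \]
For~$m=\alpha$ and~$R=\sqrt{W}$, the left side equals~$R\: \delta R$,
and~$\delta m = W-U - i \im V$. Thus~$\delta R \geq |\delta m|$, and these disks are invariant.
\hfill $\Diamond$
\end{Example}

The next example shows that a vanishing radius and equality in~$\delta R \geq |\delta m|$, neither of which
needed separate treatment above, occur in the simplest applications.

\begin{Example} \textbf{(crossing a turning point)}
Let~$V = x-1$ on~$I=[0, \infty)$. Following~\cite[Example~4.1]{FS1}, we take~$\alpha=0$ and~$W=U=V$.
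With the lower signs in Theorem~\ref{thm} we may choose~$R+\beta=1$. Then~$R = x/2$, $\beta = 1-x/2$
and~$\mathfrak{D}=1/2$. Hence the solution with~$y(0)=i$ satisfies
\[ \Big| y(x) - i \Big( 1 - \frac{x}{2} \Big) \Big| \leq \frac{x}{2} \qquad \text{for all~$x \geq 0$}\:. \]
Here~$R(0)=0$, and~$\delta R = |\delta m| = 1/2$ everywhere. \hfill $\Diamond$
\end{Example}

Finally, the proof of Lemma~\ref{lemma} is not tied to scalar equations.

\begin{Example} \textbf{(matrix potentials)}
Let~$V$ and~$m$ take values in the complex $n \times n$ matrices, let~$R \geq 0$ be scalar, and
denote the operator norm by~$\|\cdot\|$. Define~$\delta m$ by~\eqref{errors}, and assume that all
eigenvalues of the Hermitian matrix~$\delta R := R' + R\,(m+m^*)$ are at least~$\|\delta m\|$.
Let~$\Phi$ be the matrix solution of~\eqref{schrodinger}, where~$\|y_0 - m(x_0)\| \leq R(x_0)$,
and set~$\phi = \Phi c$ with~$0 \neq c \in \C^n$. If we replace~$\overline{m}$ by~$m^*$
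and~$\overline{\eta}\, \psi$ by~$\langle \eta, \psi \rangle$, then~\eqref{test} holds in~$\C^n$,
and~\eqref{mono} becomes
\[ L' = \langle \phi, \delta R\, \phi \rangle + \langle \eta, \delta R\, \eta \rangle
+ 2 \re \langle \eta, \delta m\, \phi \rangle \geq 0 \:. \]
As before, $|(\Phi' - m \Phi) c| \leq R\, |\Phi c|$ and~$\Phi c \neq 0$ for~$x \geq x_0$.
Thus~$\Phi$ is invertible on~$I \cap [x_0, \infty)$, and the solution~$y = \Phi' \Phi^{-1}$ of the matrix
Riccati equation~\eqref{riccati} satisfies~$\|y-m\| \leq R$ there. \hfill $\Diamond$
\end{Example}

\end{document}
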